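# Sharp convergence rates for singular perturbations of Hamilton–Jacobi equations in unbounded spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** For degenerate elliptic Hamilton–Jacobi equations with a fast variable of Ornstein–Uhlenbeck type and a $\beta$-Hölder source, Ghilli and Marchi proved the convergence rate $(\varepsilon|\log\varepsilon|)^{\beta/2}$, $0<\beta\le1$. We prove the rate $\varepsilon^{\beta/2}$ for all $0<\beta\le2$, under weaker hypotheses, and show that it is optimal. We then let the Hamiltonian itself depend on the fast variable. We obtain the optimal rate $\varepsilon^{\beta/2}$ for degenerate Isaacs equations with a fast first-order nonlinearity, and the rate $\varepsilon^{\beta/3}$ for degenerate Bellman equations whose volatility, drift and cost all depend on the fast variable.

## 1. Introduction and results

Let $x\in\mathbb R^n$, $y\in\mathbb R^m$ and
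$$Lv=-\operatorname{tr}\big(\tau(y)\tau(y)^TD_y^2v\big)+(\alpha y+b_0(y))\cdot D_yv .$$
Throughout, $\alpha>0$, the coefficients $\tau,b_0$ are bounded and Lipschitz, and $\tau\tau^T$ is uniformly positive definite. The diffusion generated by $-L$ has a unique invariant probability measure $\mu$. A bar denotes the $\mu$-average in $y$. We write
$$\chi(y)=1+|y|^2,\qquad \ell(y)=1+\log\chi(y),\qquad \langle h\rangle=(1+|h|^2)^{1/2}.$$
"Solution" means bounded continuous viscosity solution. Consider
$$u^\varepsilon+H(x,D_xu^\varepsilon,D^2_xu^\varepsilon)+\varepsilon^{-1}Lu^\varepsilon+f(x,y)=0\tag{1}$$
and its effective equation
$$u+H(x,Du,D^2u)+\bar f(x)=0.\tag{2}$$

### Previous results

To my knowledge, the best estimates for (1) are those of Ghilli and Marchi [GM]. Their main theorem gives, for $y$ in compact sets,
$$|u^\varepsilon-u|\le C(\varepsilon|\log\varepsilon|)^{\beta/2}$$
when $f$ is $\beta$-Hölder in $x$, $0<\beta\le1$. It requires three further hypotheses:

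- (H1) a weighted $\gamma$-Hölder bound on $f$ in $y$;
- (H2) $\alpha>\operatorname{Lip}(b_0)+(m+2-\gamma)\operatorname{Lip}(\tau)^2$;
- (H3) a mixed Hölder bound on $f$ in $(x,y)$.

For products $f=f_1(x)f_2(y)$ with $f_2$ Lipschitz they drop (H2), and for $f_1\in C_b^2$ they obtain $\varepsilon|\log\varepsilon|$. They leave more general singular perturbation problems to future work.

For second-order Hamiltonians depending on $y$, convergence without a rate is proved in [BCM, BK]. Rates are known in other settings, including uncontrolled diffusions [RX], forward–backward systems [SWY] and first-order equations [CM]. Those results do not cover equations that are fully nonlinear in $D_x^2u$.

### The sharp rate for (1)

We keep only the following part of the standing assumptions of [GM].

**(H)** The functions $H$ and $f$ are continuous, and $H(\cdot,0,0)$ and $f$ are bounded. The Hamiltonian is nonincreasing in the matrix variable, and
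$$|H(x,p,X)-H(x,q,Z)|\le\Lambda(|p-q|+|X-Z|).$$
The comparison principle holds for bounded sub- and supersolutions of (1).

We measure regularity in $x$ by
$$\omega(r)=\sup_{x,y}\ \inf_{l\text{ affine}}\ \sup_{|x'-x|_\infty\le2r}|f(x',y)-l(x')| .$$
Thus $\omega(r)\le Cr^\beta$ if $f(\cdot,y)$ is bounded, uniformly in $y$, in $C^{0,\beta}$ (for $0<\beta\le1$) or in $C^{1,\beta-1}$ (for $1<\beta\le2$).

**Theorem 1.** *Assume (H), and let $u^\varepsilon,u$ solve (1), (2). There is $C=C(n,\Lambda,L)$ such that, for all $0<\varepsilon\le1$ and all $(x,y)$,*
$$|u^\varepsilon(x,y)-u(x)|\le C\big(\omega(\sqrt\varepsilon)+\varepsilon\|f\|_\infty\ell(y)\big).$$
*In particular, if $\omega(r)=O(r^\beta)$ with $0<\beta\le2$, the error is $O(\varepsilon^{\beta/2})$ for $y$ in compact sets.*

This removes the logarithm from all three rates in [GM]. It uses none of (H1)–(H3), and no product structure.

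**Theorem 2 (optimality).** *Let $n=m=1$, $L=-\partial_y^2+y\partial_y$, $H(X)=-X+\frac12|X|$ and $f=f_0(x)\sin y$, where $f_0$ is Hölder continuous, $2\pi$-periodic and of mean zero. Then $u=0$, and there is an absolute constant $c>0$ such that*
$$\sup_x|u^\varepsilon(x,0)|\ge c\min(1,\varepsilon k^2)\,|\hat f_0(k)|\qquad(k\in\mathbb N,\ 0<\varepsilon\le1).\tag{3}$$
*Consequently, for every $\beta\in(0,2]$, the rate $\varepsilon^{\beta/2}$ cannot be replaced on the above Hölder class by any rate that is $o(\varepsilon^{\beta/2})$.*

### Hamiltonians depending on the fast variable

For $\lambda>0$, consider
$$\lambda u^\varepsilon+H(x,y,D_xu^\varepsilon,D_x^2u^\varepsilon)+\varepsilon^{-1}Lu^\varepsilon=0,\qquad \lambda u+\bar H(x,Du,D^2u)=0.\tag{4}$$
Fix $0<\beta\le1$. Coefficients $(\sigma,b,f)$ satisfy **(A)** if, uniformly in their other arguments:

- they are bounded by $M$;
- $\sigma$ and $b$ are $K$-Lipschitz in $x$, with the Frobenius norm on matrices;
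- $f$ is $\beta$-Hölder in $x$ with constant $M$.

No nondegeneracy of $\sigma$ is assumed.

**Theorem 3.** *Let $H=F(x,p,X)+G(x,y,p)$, where*
$$F=\inf_{a'}\sup_a\{-\operatorname{tr}(\sigma\sigma^TX)-b\cdot p+f\}$$
*and $(\sigma,b,f)(x,a,a')$ satisfy (A). Let $G$ be continuous, with $|G(x,y,0)|\le M$ and*
$$|G(x,y,p)-G(z,y,q)|\le M|p-q|+K|q||x-z|+M|x-z|^\beta .$$
*If $\lambda>\beta(K^2+2K)$, then for small $\varepsilon$ the solutions of (4) satisfy*
$$|u^\varepsilon(x,y)-u(x)|\le C\varepsilon^{\beta/2}(1+\varepsilon|y|^2).$$

**Theorem 4.** *Let*
$$H=\max_{a\in\mathbb A}\{-\operatorname{tr}(\sigma\sigma^TX)-b\cdot p+f\},$$
*where $\mathbb A$ is a compact metric space and $(\sigma,b,f)(x,y,a)$ are continuous, uniformly Lipschitz in $y$, and satisfy (A). If $\lambda>\beta(K^2+K)$, then for every compact $\mathcal K\subset\mathbb R^m$ and small $\varepsilon$ the solutions of (4) satisfy*
$$\sup_{\mathbb R^n\times\mathcal K}|u^\varepsilon-u|\le C_{\mathcal K}\,\varepsilon^{\beta/3}.$$

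For an arbitrary $\lambda>0$, both theorems apply after decreasing $\beta$. The rate in Theorem 3 is optimal by Theorem 2. I do not know whether the rate in Theorem 4 is optimal; the best exponent there lies between $\beta/3$ and $\beta/2$.

**Methods and credit.** Correctors enter as in Evans's perturbed test function method [E1]. For uncontrolled diffusions, it is known that rates depend only on regularity in the slow variable [RX]. Theorem 4 starts from Krylov's shaking of the coefficients [K2]. Smoothing at scale $\delta$ produces an error of order $\delta^\beta+\varepsilon\delta^{\beta-4}$, which corresponds to the exponent $\beta/4$. We gain a factor $\delta$ in the second term through an energy estimate along nearly optimal trajectories, in the spirit of the adjoint method [E2].

## 2. Preliminaries

Direct computation gives, for some $R_0$,
$$L\chi\ge\alpha\chi-C,\qquad L\ell\ge\alpha\quad\text{for }|y|\ge R_0.\tag{5}$$
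Let $P_t$ be the semigroup generated by $-L$. By (5) and nondegeneracy, the exponential ergodic theorem [MT, Theorem 6.1] gives $\int\chi\,d\mu<\infty$ and
$$|P_tg(y)-\bar g|\le Ce^{-ct}\chi(y)\|g\|_\infty\tag{6}$$
for bounded Borel $g$. Define
$$R_Tg=\int_0^T(P_tg-\bar g)\,dt,\qquad R=R_\infty.$$
Integrating $\min(2,Ce^{-ct}\chi)$ in time yields
$$|R_Tg(y)|\le C\ell(y)\|g\|_\infty\qquad(0<T\le\infty).\tag{7}$$

If $g$ is also locally Lipschitz, then
$$Rg\in C^2,\qquad LRg=g-\bar g.\tag{8}$$
Indeed, $w_\eta=\int_0^\infty e^{-\eta t}(P_tg-\bar g)\,dt$ solves $\eta w_\eta+Lw_\eta=g-\bar g$, satisfies the bound (7), and tends to $Rg$ as $\eta\downarrow0$. Interior Schauder estimates give (8). They also show that $R$ is continuous from bounded Lipschitz functions to $C^2_{\rm loc}$.

For $v\in C_b^2$, Dynkin's formula reads
$$v=P_Tv+\int_0^TP_tLv\,dt,\tag{9}$$
and it implies $\int Lv\,d\mu=0$. Since $P_t$ contracts $L^1(\mu)$, any decomposition $Lv=g+r$ with $g$ bounded gives
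$$\|v-\bar v-R_Tg\|_{L^1(\mu)}\le2T\|r\|_{L^1(\mu)}+Ce^{-cT}\|v\|_\infty.\tag{10}$$

We use the theorem on sums [CIL, Theorem 3.2] in the following form. At a local maximum of $u_1(x_1)-u_2(x_2)-\varphi(x_1,x_2)$, with $\varphi\in C^2$, there are jets $(D_1\varphi,X_1)\in\bar J^{2,+}u_1$ and $(-D_2\varphi,X_2)\in\bar J^{2,-}u_2$ such that
$$\operatorname{diag}(X_1,-X_2)\le D^2\varphi+o(1),$$
where the last term can be made arbitrarily small.

Finally, fix $0\le\zeta\in C_c^\infty((-2,2)^n)$ such that
$$\sum_{j\in\mathbb Z^n}\zeta(x-j)\,l(j)=l(x)\quad\text{for every affine }l.\tag{11}$$
A product of hat functions convolved with a narrow even mollifier has this property.

## 3. Proof of Theorem 1

If $f=0$, then $u^\varepsilon=u$ by comparison. Otherwise put
$$r=\sqrt\varepsilon,\qquad\theta=\omega(r)+\varepsilon\|f\|_\infty .$$

**The corrector.** For each $j\in\mathbb Z^n$, choose a smooth function $f_j(y)$ with $\|f_j-f(rj,\cdot)\|_\infty\le\varepsilon\|f\|_\infty$. Define the locally finite sums
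$$g=\sum_j\zeta(x/r-j)f_j(y),\qquad w=Rg=\sum_j\zeta(x/r-j)Rf_j(y).$$
At a given point, subtract a best affine approximation of $f(\cdot,y)$ and use (11). This gives
$$|g-f|\le2\theta,\qquad|D_x^2g|\le C\theta/\varepsilon.$$
Also $|g|\le2\theta/\varepsilon$, so $|D_xg|\le C\theta/\varepsilon$ by interpolation. By (7) and (8), $w\in C^2$ and
$$Lw=g-\bar g,\qquad\varepsilon\big(|w|+|D_xw|+|D_x^2w|\big)\le C\theta\ell.\tag{12}$$

**Two barriers.** For $\phi\in C^2$, the function $u+\phi$ is a supersolution of (1) wherever
$$\phi-\Lambda(|D_x\phi|+|D_x^2\phi|)+\varepsilon^{-1}L\phi+f-\bar f\ge0.\tag{13}$$
Indeed, suppose $\varphi$ touches $u+\phi$ from below. Then $\varphi-\phi$, as a function of $x$, is a test function for (2). As a function of $y$ it has a local maximum, so $L(\varphi-\phi)\ge0$ there. The claim follows from the Lipschitz bound on $H$.

Take
$$\phi_1=-\varepsilon w+K_1\varepsilon\theta\chi+K_2\theta.$$
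By (5) and (12), the left side of (13) is at least
$$\theta\big[K_2-C\ell+K_1(\alpha\chi-C)-4\big].$$
Since $\ell\le\chi$, this is nonnegative everywhere if we choose $K_1$ and then $K_2$ large.

Next take
$$\phi_2=2\alpha^{-1}\varepsilon\|f\|_\infty\ell+K_3\theta.$$
It satisfies (13) for $|y|>R_0$. Choose $K_3$ so that $\phi_2>\phi_1$ for $|y|\le R_0$.

The constant $M_0=\|H(\cdot,0,0)\|_\infty+\|f\|_\infty$ is also a supersolution. Hence
$$\min(u+\phi_1,\ u+\phi_2,\ M_0)$$
is a supersolution on the whole space. It is bounded, because $\phi_1$ and $\phi_2$ are bounded below. Comparison gives $u^\varepsilon\le u+\phi_2$.

The lower bound follows in the same way from the perturbations $-\varepsilon w-K_1\varepsilon\theta\chi-K_2\theta$ and $-\phi_2$ and the constant $-M_0$. ∎

## 4. Proof of Theorem 2

Here $\mu$ is the standard Gaussian measure, so $\bar f=0$ and $u=0$. By uniqueness, $u^\varepsilon$ is periodic in $x$. Equation (1) is a uniformly elliptic Bellman equation with locally Hölder data, so $u^\varepsilon\in C^2$ by the Evans–Krylov and Schauder theory [CC]. Put
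$$Q(y)=-\frac1{2\pi}\int_0^{2\pi}u^\varepsilon\,dx,\qquad E(y)=\frac1{2\pi}\int_0^{2\pi}|u^\varepsilon_{xx}|\,dx .$$

Averaging (1) in $x$ gives $Q+\varepsilon^{-1}LQ=E/2$. Since $Q$ is bounded and $E\ge0$, Itô's formula with localization gives
$$Q(0)=\frac12\int_0^\infty e^{-t}P_{t/\varepsilon}E(0)\,dt\ge c\int_{-1}^1E\,dy.\tag{14}$$
For the inequality, note that when $t\ge1$ the transition law is a centred Gaussian with variance in $[1-e^{-2},1]$.

Let $c_k(y)$ be the $k$-th Fourier coefficient of $u^\varepsilon(\cdot,y)$. Then $|c_k|\le E/k^2$, and (1) gives
$$\big|c_k+\varepsilon^{-1}Lc_k+\hat f_0(k)\sin y\big|\le\tfrac32E.$$
Test against a fixed $\varphi\in C_c^\infty(-1,1)$ with $\int\varphi\sin y\,dy=1$, and integrate by parts in the term $Lc_k$. We obtain
$$|\hat f_0(k)|\le C\Big(1+\frac1{\varepsilon k^2}\Big)\int_{-1}^1E\,dy .$$
Together with (14), this proves (3).

It remains to choose $f_0$.

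- For $\beta\in(0,1)\cup(1,2)$, the Weierstrass function $f_0=\sum_{j\ge0}2^{-j\beta}\cos(2^jx)$ lies in the required class. Taking $k=2^j$ with $1\le\varepsilon k^2<4$ gives an error of at least $c\varepsilon^{\beta/2}$ for every $\varepsilon\le1$.
- For $\beta=2$, the choice $f_0=\cos x$ gives an error of at least $c\varepsilon$.
- For $\beta=1$, let $0<\eta(\varepsilon)\to0$. Choose increasing integers $k_j$ with $\eta(k_j^{-2})\le4^{-j}$. Then $f_0=\sum_j2^{-j}k_j^{-1}\cos(k_jx)$ is Lipschitz, and at $\varepsilon=k_j^{-2}$ the error is at least $c\,2^j\eta(\varepsilon)\sqrt\varepsilon$. ∎

These examples satisfy all the hypotheses of [GM].

**Remark.** The term $\varepsilon\ell(y)$ in Theorem 1 is also necessary. With the same $L$, take $H=0$ and $f=\tanh y$. For $y\ge1$ we have $P_sf(y)\ge0$ for all $s$, and $P_sf(y)\ge c$ for $s\le\log y$. Hence $|u^\varepsilon(y)|\ge c\min(1,\varepsilon\log y)$.

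## 5. Proof of Theorem 3

We compare $u^\varepsilon(x,y)$ with $u(z)$ in the coordinates $(z,\xi)$, where $\xi=x-z$. The corrector will depend on $\xi$. Its $\xi$-derivatives are large, but the doubled equation diffuses in $\xi$ only with volatility $O(|\xi|)$.

Fix $A\ge1$ so that
$$c_0:=\lambda-\beta(K^2+2K)-2M/A>0.$$
For $N\ge1$, to be chosen, put
$$d=(|\xi|^2+N^2\varepsilon)^{1/2},\quad\psi=Ad^\beta,\quad r=\sqrt\varepsilon,\quad s=N\varepsilon,\quad\kappa=N^{-\beta}.$$
Then
$$|D\psi|\le\beta\psi/d,\qquad\|D^2\psi\|_{\rm op}\le\beta\psi/d^2.\tag{15}$$
Until $N$ is fixed, constants do not depend on it. Write
$$[\phi]=|D_z\phi|+|D_\xi\phi|+|D_z^2\phi|+d\,|D_zD_\xi\phi|+d^2|D_\xi^2\phi| .$$

**The corrector.** Let $g^0(z,\xi,y)=G(z,y,D\psi(\xi))$. Consider the box $|z'-z|_\infty\le2r$, $|\xi'-\xi|_\infty\le2s$. Since $s/d\le\sqrt\varepsilon$, the values of $d$ on this box are comparable when $\varepsilon$ is small. The oscillations of $g^0$ on the box in $z$ and in $\xi$ are therefore at most $Co_1$ and $Co_2$ respectively, where
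$$o_1=r\psi/d+r^\beta\le2\kappa\psi,\qquad o_2=s\psi/d^2\le\kappa\psi .$$

Choose smooth functions $g_{jk}(y)$ that approximate $g^0(rj,sk,y)$ uniformly to within the value of $\min(o_1,o_2)$ at $\xi=sk$. Set
$$g=\sum_{j,k}\zeta(z/r-j)\,\zeta(\xi/s-k)\,g_{jk}(y),\qquad w=Rg.$$
Both families of cutoffs are partitions of unity, so
$$|g-g^0|\le C\kappa\psi,\qquad|D_z^ig|\le Co_1r^{-i}\ \ (i\ge1),\qquad|D_z^iD_\xi^{i'}g|\le Co_2r^{-i}s^{-i'}\ \ (i'\ge1).$$
Consequently
$$\varepsilon[g]\le Co_1+C\psi\Big(\frac\varepsilon{d^2}+\frac rd+\frac\varepsilon s\Big)\le C\kappa\psi .$$
Also $|g|\le C(1+\psi/d)$, so $g$ is bounded. By (7) and (8),
$$Lw=g-\bar g,\qquad|w|\le C(1+\psi/d)\ell,\qquad\varepsilon(|w|+[w])\le C\kappa\psi\ell.\tag{16}$$

**Doubling of variables.** For $K_1,\eta>0$, let
$$\varphi=\psi+\phi,\qquad\phi=-\varepsilon w+K_1\kappa\varepsilon\psi\chi+\eta\langle z\rangle .$$
Since $\varepsilon[\psi]\le C\sqrt\varepsilon\,\psi$,
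$$[\phi]\le C\kappa\psi\chi+CK_1\kappa\sqrt\varepsilon\,\psi\chi+C\eta.\tag{17}$$
By (16), $\varphi\to\infty$ at infinity. Hence $u^\varepsilon(x,y)-u(z)-\varphi$ attains its maximum $\mathcal M$. Apply the theorem on sums there, with the two groups of variables $(x,y)$ and $z$.

The two slow gradients $p_x,p_z$ both equal $D\psi+O([\phi])$. The $yy$-block of the first matrix is at most $D_y^2\varphi+o(1)$. Let $X$ be its $xx$-block, and let $Z$ be the second matrix.

Test the matrix inequality on the columns of $(\sigma(x),\sigma(z))$. In the coordinates $(z,\xi)$ these are the columns of $(\sigma(z),\sigma(x)-\sigma(z))$, and $|\sigma(x)-\sigma(z)|\le Kd$. Using (15), we get
$$F(z,p_z,Z)-F(x,p_x,X)\le\beta(K^2+K)\psi+Md^\beta+C[\phi]+o(1).$$
Moreover,
$$\bar G(z,p_z)-G(x,y,p_x)\le\bar g^0-g^0+\beta K\psi+Md^\beta+C[\phi],$$
$$-\varepsilon^{-1}L\varphi=g-\bar g-K_1\kappa\psi L\chi .$$

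Subtract the two viscosity inequalities. Using $\varphi\ge\psi-\varepsilon|w|$, (5), (16) and (17), we find
$$\lambda\mathcal M\le(CK_1\kappa-c_0)\psi+\big(C+CK_1\sqrt\varepsilon-\alpha K_1\big)\kappa\psi\chi+C\eta .$$
Choose $K_1=2C/\alpha$, require $C\sqrt\varepsilon\le\alpha/2$, and fix $N$ so that $CK_1\kappa\le c_0$. Then $\lambda\mathcal M\le C\eta$.

Take $\xi=0$ and let $\eta\to0$. By (16),
$$u^\varepsilon(x,y)-u(x)\le C\varepsilon^{\beta/2}\big(1+\sqrt\varepsilon\,\ell+\varepsilon\chi\big)\le C\varepsilon^{\beta/2}(1+\varepsilon|y|^2).$$
For the opposite inequality, apply the argument to $-u^\varepsilon$ and $-u$. This exchanges $\inf$ and $\sup$ in $F$, which affects none of the estimates. ∎

## 6. Proof of Theorem 4

Set $\delta=\varepsilon^{1/3}$ and $\theta=\delta^\beta$. For $h\in\mathbb R^n$ write $\phi^h(x,y)=\phi(x+\delta h,y)$. Define
$$S\phi(x,y,a)=\lambda\phi-\operatorname{tr}(\sigma\sigma^TD_x^2\phi)-b\cdot D_x\phi,\qquad S_\varepsilon=S+\varepsilon^{-1}L.$$
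In $S\phi^h$, only the function is shifted; the coefficients are evaluated at $(x,y,a)$. For a matrix $\varsigma$, let $D^k\phi\,\varsigma$ denote the array of vectors $\varsigma^TD\partial^I\phi$ with $|I|=k-1$.

We use the following standard fact [K1, L]. A discounted Bellman equation with uniformly Lipschitz drift and volatility of linear growth, and bounded uniformly continuous cost, satisfies the comparison principle for bounded functions. Its solution is the value function of the associated control problem. With our signs, the controller minimizes the discounted integral of $-f$.

This also applies to the effective equation. Its controls are Borel maps $\mathbf a:\mathbb R^m\to\mathbb A$, its running cost is $-\int f(x,y,\mathbf a(y))\,d\mu(y)$, and its operators are
$$\bar S\phi(x,\mathbf a)=\int S\phi(x,y,\mathbf a(y))\,d\mu(y).$$
Countably many maps suffice: take one maximizing selection for each rational $(x,p,X)$. The square root of $\int\sigma\sigma^Td\mu$ is Lipschitz in $x$, uniformly in $\mathbf a$, by the inequality $\||T|-|T'|\|_{HS}\le\sqrt2\,\|T-T'\|_{HS}$ for Hilbert–Schmidt operators [AY].

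### 6.1. Smooth approximate subsolutions

**Lemma 5.** *There are smooth functions $v_0(x)$ and $U(x,y)$, bounded with all their derivatives, whose Fourier transforms in $x$ are supported in the ball of radius $1/\delta$, and which have the following properties.*

*(i) $|v_0-u|+|U-u^\varepsilon|\le C\theta$, and $|D^kv_0|+|D_x^kU|\le C_k\theta\delta^{-k}$ for $k\ge1$.*

*(ii) For a suitable constant $C'$, the function*
$$g_0(z,y)=\sup_x\Big\{\lambda v_0(z)+H(x,y,Dv_0(z),D^2v_0(z))-C'\theta\big\langle\tfrac{x-z}\delta\big\rangle^2\Big\}$$
*satisfies $\bar g_0\le0$.*

*(iii) $S_\varepsilon U^h+f\le C\theta\langle h\rangle^2$ for all $h,x,y,a$.*

*Proof.* Let $d=(|\xi|^2+\delta^2)^{1/2}$ and $\psi(\xi)=Ad^\beta$, where $A$ is chosen so that
$$\lambda':=\beta(K^2+K)+M/A<\lambda.$$
The function
$$W(z)=\sup_{z'}\{u(z')-\psi(z'-z)\}$$
is bounded, Lipschitz and semiconvex, and $W\ge u-A\theta$.

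Let $(p,X)\in J^{2,+}W(z)$, let $z'$ be a maximizer, and put $\xi=z'-z$. Then $p=D\psi(\xi)$. Apply the theorem on sums to $u$ and a test function realizing $(p,X)$. Using (15), we obtain $(p,Z)\in\bar J^{2,+}u(z')$ such that, uniformly in $x$ and $y$,
$$H(x,y,p,X)-H(z',y,p,Z)\le\beta\psi\Big(\frac{K^2|x-z'|^2}{d^2}+\frac{K|x-z'|}d\Big)+M|x-z'|^\beta+o(1).$$
Put $t=|x-z|/d$, so that $|x-z'|\le d(1+t)$. Apart from $o(1)$, the right side is at most
$$\lambda'\psi(1+t)^2\le\lambda\psi+C\psi t^2\le\lambda\psi+C\theta|x-z|^2/\delta^2 .$$
Since $W(z)=u(z')-\psi(\xi)$ and $u$ is a subsolution, it follows that
$$\int\sup_x\big\{\lambda W(z)+H(x,y,p,X)-C\theta|x-z|^2/\delta^2\big\}\,d\mu(y)\le0.\tag{18}$$
Taking $x=z$ shows that $W$ is a subsolution, so $W\le u$. Therefore
$$|W-u|\le A\theta,\qquad|u^h-u|\le A\theta\langle h\rangle.\tag{19}$$

Take a Schwartz probability density $J$ whose Fourier transform is supported in the unit ball, and set $v_0=\int J(h)W^h\,dh$. Then (19) gives (i) for $v_0$.

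By Alexandrov's theorem, (18) holds for almost every $z$ with the pointwise derivatives of $W$. Denote its integrand by $q(z,y)$. The singular part of $D^2W$ is nonnegative, and $H$ is convex in $(p,X)$ and nonincreasing in $X$. Jensen's inequality therefore gives $g_0\le\int J(h)q^h\,dh$ if $C'$ is large. This proves (ii).

To construct $U$, use instead
$$W(z,y)=\sup_{z',y'}\{u^\varepsilon(z',y')-\psi(z'-z)-A_1d_1^\gamma\},\qquad d_1=(|y'-y|^2+\eta^2)^{1/2},$$
with $0<\gamma\le1$. Repeat the computation, now freezing all coefficients, including those of $L$, at $(x,\hat y)$, where $|\hat y-y|\le\eta$. Since $|\hat y-y'|\le2d_1$, the additional error is at most
$$C_\delta\min(1,d_1)+C\varepsilon^{-1}\gamma A_1d_1^\gamma .$$
The first term comes from the $y$-dependence of $\sigma,b,f$, and the second from that of the coefficients of $L$.

Choose $\gamma$ small, and then $A_1$ large, so that this error is at most $\lambda A_1d_1^\gamma$. It is then absorbed by the new penalty in $\lambda W$. Finally choose $\eta$ so that $A_1\eta^\gamma\le\theta$.

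Thus every superjet of $W$ at $(z,y)$ satisfies the subsolution inequality with coefficients frozen at $(x,\hat y)$ and right side $C\theta|x-z|^2/\delta^2$. As before, $W\le u^\varepsilon$, and (19) holds for $u^\varepsilon$ with $A+1$ in place of $A$. Average $W$ in $z$ with $J$ as above, and in $y$ with a mollifier supported in $B_\eta$. The resulting function $U$ satisfies (i) and (iii). ∎

### 6.2. Occupation measures and an energy estimate

Fix $(x_0,y_0)\in\mathbb R^n\times\mathcal K$. Constants may now depend on $\mathcal K$. We use two measures, each denoted by $\nu$.

**Case I.** Take a $\theta$-optimal control for $u^\varepsilon(x_0,y_0)$. Put $\mathcal S=S_\varepsilon$, $u_*=u^\varepsilon(x_0,y_0)$ and
$$\nu(\Phi)=\mathbb E\int_0^\infty e^{-\lambda t}\Phi(X_t,Y_t,a_t)\,dt .$$
Test functions are those $\phi\in C^2$ with $|\phi|+|S_\varepsilon\phi|=O(\ell)$.

**Case II.** Take a $\theta$-optimal control for $u(x_0)$. Put $\mathcal S=\bar S$, $u_*=u(x_0)$ and
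$$\nu(\Phi)=\mathbb E\int_0^\infty e^{-\lambda t}\int\Phi(X_t,y,\mathbf a_t)\,d\mu(y)\,dt .$$
Functions of $a$ are evaluated at $a=\mathbf a_t(y)$. Test functions are those $\phi=\phi(x)$ in $C_b^2$.

In both cases $\nu(\chi)\le C$, by (5). If $\phi_*$ denotes the value of a test function at the initial point, Itô's formula gives
$$\nu(\mathcal S\phi+f)\ge\phi_*-u_*-\theta.\tag{20}$$

**Lemma 6.** *If a test function satisfies $|\phi|\le C\theta\ell$, then*
$$\nu\big(\ell\,|\sigma^TD_x\phi|\big)\le C\sqrt{\theta\big(\theta+\nu(|\mathcal S\phi|)\big)}.$$

*Proof.* Let $\Psi(t)=\sqrt{\theta^2+t^2}$. By the chain rule, after dropping the nonpositive term containing $D_y\phi$,
$$S_\varepsilon\Psi(\phi)\le\Psi'(\phi)S_\varepsilon\phi+\lambda\theta-\Psi''(\phi)|\sigma^TD_x\phi|^2 .$$
In Case II, average this inequality in $y$. Apply Itô's formula with localization. The terminal term vanishes in the limit because $\Psi(\phi)=O(\ell)$. Since $\Psi\ge0$ and $|\Psi'|\le1$, we get
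$$\nu\big(\Psi''(\phi)|\sigma^TD_x\phi|^2\big)\le\theta+\nu(|\mathcal S\phi|).$$
Now $\Psi''(\phi)\ge c/(\theta\ell^3)$ and $\nu(\ell^5)\le C$. The Cauchy–Schwarz inequality finishes the proof. ∎

For a family of functions indexed by $h\in\mathbb R^n$, put
$$\|\Phi_h\|_*=\sup_h\,\langle h\rangle^{-2}\,\nu(|\Phi_h|).$$
Convolution in $h$ with a rapidly decreasing kernel is bounded for this seminorm.

Let $\rho$ be the standard Gaussian density on $\mathbb R^n$, and put $v=\int\rho(h)v_0^h\,dh$. For each multi-index $I\ne0$ there are Schwartz functions $k_I,k_I'$, independent of $\delta$ and of integral zero, such that
$$\delta^{|I|}\partial_x^IU=\int k_I(h)U^h\,dh,\qquad\delta^{|I|}\partial^Iv_0=\int k'_I(h)v^h\,dh.\tag{21}$$
This follows from the compact Fourier supports. Use the multipliers $(i\xi)^I$ and $(i\xi)^Ie^{|\xi|^2/2}$, cut off smoothly outside a neighbourhood of the unit ball.

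### 6.3. The lower bound for $u^\varepsilon$

Work in Case I, and suppose $\Gamma:=u(x_0)-u^\varepsilon(x_0,y_0)\ge0$.

The function $g_0$ of Lemma 5 is Lipschitz and bounded by $C\theta\delta^{-2}$. Its defining supremum is attained with $|x-z|\le C$. Differentiate at a maximizing pair $(x,a)$. For each fixed matrix $\varsigma$ with $|\varsigma|\le M$, this gives
$$|\varsigma^TD_zg_0(z,y)|\le C\big(\theta\delta^{-2}+|D^3v_0(z)\,\varsigma|\big)\tag{22}$$
for every $y$ and almost every $z$.

Define
$$g=\int\rho(h)g_0^h\,dh,\qquad w=Rg,\qquad V=v-\varepsilon w.$$
The map $x\mapsto g(x,\cdot)$ is smooth with values in the bounded Lipschitz functions. Hence $w\in C^2$, and $R$ commutes with $x$-derivatives. By (7) and $\varepsilon=\delta^3$,
$$\varepsilon(|w|+|D_xw|)\le C\theta\ell.\tag{23}$$

To estimate $\operatorname{tr}(\varsigma\varsigma^TD_x^2g)$, put one derivative on $\rho$ and use (22) for the other. The resulting bound is independent of $y$. We may therefore apply (7) with $\varsigma$ fixed, and only afterwards set $\varsigma=\sigma(x,y,a)$. This yields
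$$\varepsilon|Sw^h|\le C\theta\ell+C\ell\delta^2\int|D\rho(h')|\,|D^3v_0^{h+h'}\sigma|\,dh'.\tag{24}$$
In particular, $\mathcal E:=\|\varepsilon Sw^h\|_*$ is finite.

The definition of $g_0$ gives $Sv_0^h+f\le g_0^h+C'\theta\langle h\rangle^2$. Average this with $\rho$, and use $Lw=g-\bar g$ and $\bar g\le0$. We obtain
$$\Phi_h:=S_\varepsilon V^h+f\le C\theta\langle h\rangle^2+\varepsilon|Sw^h| .$$
On the other hand, (20), (23) and Lemma 5(i) give $\nu(\Phi_h)\ge\Gamma-C\theta\langle h\rangle$. Since $|\Phi_h|=2\Phi_h^+-\Phi_h$,
$$\Gamma+\|\Phi_h\|_*\le C(\theta+\mathcal E).\tag{25}$$

For $|I|=2$, let $\phi=\int k_I'(h)V^h\,dh$. By (21) and (23),
$$|\phi|\le C\theta\ell,\qquad D_x\phi=\delta^2D\partial^Iv_0+O(\theta\ell).$$
Because $\int k_I'=0$, the term $f$ cancels when $\Phi_h$ is integrated against $k_I'$. Thus (25) gives $\|S_\varepsilon\phi^h\|_*\le C(\theta+\mathcal E)$. Lemma 6 now yields
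$$\big\|\ell\delta^2|D^3v_0^h\,\sigma|\big\|_*\le C\sqrt{\theta(\theta+\mathcal E)} .$$
Inserting this in (24) gives $\mathcal E\le C\sqrt{\theta(\theta+\mathcal E)}$. Hence $\mathcal E\le C\theta$, and (25) gives $\Gamma\le C\theta$.

### 6.4. The upper bound for $u^\varepsilon$

Work in Case II, and write $\tilde\phi=\phi-\bar\phi$. We first bound $\Gamma:=\bar U(x_0)-u(x_0)$, which we may assume nonnegative. Put
$$\mathcal E=\|(S-\lambda)\tilde U^h\|_*<\infty,\qquad\Phi_h=S_\varepsilon U^h+f.$$
Both $LU^h$ and $\tilde U^h$ have zero $\mu$-mean. Applying (20) to $\bar U^h$ therefore gives
$$\nu(\Phi_h)\ge\Gamma-C(\theta+\mathcal E)\langle h\rangle^2.$$
Together with Lemma 5(iii), this yields, as before,
$$\Gamma+\|\Phi_h\|_*\le C(\theta+\mathcal E).\tag{26}$$

For $1\le|I|\le3$, let $\phi=\delta^{|I|}\partial_x^IU$, so that $|\phi|\le C\theta$. By (21), (26) and the definition of $\mathcal E$, both $\|S_\varepsilon\phi^h\|_*$ and $\|S\tilde\phi^h\|_*$ are at most $C(\theta+\mathcal E)$. Subtracting,
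$$\|S\bar\phi^h+\varepsilon^{-1}L\phi^h\|_*\le C(\theta+\mathcal E).\tag{27}$$
We use (27) in two ways.

First, averaging in $y$ gives $\|\bar S\bar\phi^h\|_*\le C(\theta+\mathcal E)$. Lemma 6 with $|I|=3$ then gives
$$\big\|\ell\delta^3|D^4\bar U^h\,\sigma|\big\|_*\le C\sqrt{\theta(\theta+\mathcal E)}.\tag{28}$$

Second, take $T=c^{-1}|\log\varepsilon|$, with $c$ as in (6). Apply (10) to $\phi^h(x,\cdot)$, for each fixed $(x,\mathbf a)$, with $g=-\varepsilon S\bar\phi^h$. For $|I|=1,2$, estimate (27) yields
$$\partial_x^I\tilde U^h=-\varepsilon R_T\big[S\partial^I\bar U^h\big]+r_{I,h},\qquad\|r_{I,h}\|_*\le C\varepsilon\delta^{-|I|}T(\theta+\mathcal E).\tag{29}$$

If $|I|=1$, then $|S\partial^I\bar U^h|\le C\theta\delta^{-3}$. For the second derivatives, and any fixed matrix $\varsigma$ with $|\varsigma|\le M$,
$$\Big|\sum_{i,j}(\varsigma\varsigma^T)_{ij}\,S\partial_{ij}\bar U^h\Big|\le C\big(\theta\delta^{-3}+|D^4\bar U^h\,\varsigma|\big)$$
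uniformly in $y$. Apply (7) in (29), and then set $\varsigma=\sigma(x,y,\mathbf a(y))$. This gives
$$|(S-\lambda)\tilde U^h|\le C\ell\big(\theta+\delta^3|D^4\bar U^h\,\sigma|\big)+C\sum_{|I|=1,2}|r_{I,h}| .$$
By (28) and (29),
$$\mathcal E\le C\sqrt{\theta(\theta+\mathcal E)}+C\delta T(\theta+\mathcal E).$$
Since $\delta T\to0$, we get $\mathcal E\le C\theta$ for small $\varepsilon$. By (26), $\bar U(x_0)\le u(x_0)+C\theta$.

Finally, Lemma 5 gives $LU\le C\varepsilon\theta\delta^{-2}=C\delta\theta$. By (9) and (6),
$$U(x_0,y_0)\le\bar U(x_0)+C\varepsilon\chi(y_0)+C\delta T\theta\le u(x_0)+C\theta .$$
Since $|U-u^\varepsilon|\le C\theta$ and $\theta=\varepsilon^{\beta/3}$, this and §6.3 prove Theorem 4. ∎
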